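\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\din}{\deg^{-}}
\newcommand{\dout}{\deg^{+}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The largest eigenvalue of the Hodge Laplacians of a digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hodge Laplacians $\Delta_p$ of a digraph act on its spaces of path chains. These spaces have no natural basis, and the known estimates for the spectrum of $\Delta_1$ exclude digraphs with multisquares or double arrows. Grigor'yan asked how sharp such estimates are and what replaces them in general.

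We answer both questions. If a digraph has maximal degree $D$, then every eigenvalue of $\Delta_1$ is at most $9D/4$, with equality precisely when a balanced complete tripartite digraph of degree $D$ is a component. Without double arrows the optimal bound is $2D$.

We also prove a Weitzenb\"ock formula which holds for every digraph and every $p\geq1$. It yields upper bounds for the spectrum of $\Delta_p$ which have the best possible constants in terms of the number of vertices, and the correct order of growth in terms of $p$ and $D$.
\end{abstract}

\tableofcontents

\section{Introduction}

Grigor'yan, Lin, Muranov and Yau \cite{GLMY} attached to each digraph $G$ a chain complex $\Omega_*(G)$ made of linear combinations of directed paths. Its homology, called path homology, extends simplicial homology and obeys K\"unneth formulas \cite{GMY}. It is also closely tied to magnitude homology \cite{Asao}.

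Over the real numbers the complex has a canonical inner product, and so a Hodge Laplacian $\Delta_p$ in each dimension. The kernel of $\Delta_p$ is isomorphic to the path homology. The remaining eigenvalues determine the analytic torsion of the digraph \cite{GLY} and have been used as descriptors of directed networks \cite{WW}. They have been computed for simplices, spheres, cubes and tori \cite{GLYZ}.

For a general digraph, a first question is how large these eigenvalues can be. Write $\lambda_p(G)$ for the largest eigenvalue of $\Delta_p$, and put
\[
D(G)=\max_{x}\deg x,\qquad \sigma(G)=\max_{x\to y}\,(\deg x+\deg y),
\]
where the degree counts both incoming and outgoing arrows. The operator $\Delta_0$ is the Laplacian of the underlying multigraph, and $\lambda_0\leq\sigma\leq 2D$ by the bound of Anderson and Morley \cite{AM}. The corresponding question for simplicial complexes has a large literature, for which see \cite{DR,HJ,ZF}. In particular, Bartmann and Keller \cite{BK} showed that the largest eigenvalue there does not increase with the dimension.

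Much less is known for digraphs, because the spaces $\Omega_p(G)$ are cut out by linear equations and are not spanned by a given set of cells. Bases are available only in low dimensions or under restrictions on $G$ \cite{G,FI,LS}, and they need not be orthogonal. Grigor'yan \cite[Theorem 6.20]{G} estimated $\lambda_1$ when $\Omega_2(G)$ has an orthogonal basis of triangles and squares. He asked how sharp his estimate is and how to extend it to the general case \cite[\S6]{G}. The strongest previous result we know is due to Grigor'yan, Lin, Yau and Zhang \cite{GLYZ}. It states that
\begin{equation}\label{eq:GLYZ}
\lambda_1(G)\leq\max\Big(2D(G),\ \max_{\xi}\,(3\deg_{\triangle}\xi+2\deg_{\square}\xi)\Big)
\end{equation}
when $G$ has neither multisquares nor double arrows. Here $\deg_\triangle\xi$ and $\deg_\square\xi$ count the triangles and the squares through an arrow $\xi$.

Our first theorem solves Grigor'yan's problem. Let $K_{m,m,m}$ be the digraph with three classes of $m$ vertices and arrows in both directions between any two vertices of different classes.

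\begin{theorem}[Theorems \ref{thm:first} and \ref{thm:equality}, Example \ref{ex:bipartite}]\label{thm:A}
Every digraph $G$ satisfies
\[
\lambda_1(G)\leq\tfrac98\,\sigma(G)\leq\tfrac94\,D(G).
\]
The first inequality is an equality if and only if $G$ has a component $K_{m,m,m}$ with $8m=\sigma(G)$. If no three vertices span more than four arrows, and in particular if there are no double arrows, then
\[
\lambda_1(G)\leq\sigma(G)\leq 2D(G),
\]
with equality for every regular bipartite digraph.
\end{theorem}

Thus in \eqref{eq:GLYZ} the second entry of the maximum and the hypothesis on multisquares can both be dropped. The hypothesis on double arrows cannot.

We know of no earlier general estimate for $p\geq2$. Call a digraph \emph{oriented} if it has no double arrows.

\begin{theorem}[Corollaries \ref{cor:general} and \ref{cor:oriented}, Examples \ref{ex:complete}--\ref{ex:even}]\label{thm:B}
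Let $p\geq1$, and let $G$ have $n$ vertices and maximal degree $D$.
\begin{enumerate}[(1)]
\item We have $\lambda_p(G)\leq(p+2)n$ and $\lambda_p(G)\leq(p+2)D$.
\item If $G$ is oriented, then $\lambda_p(G)\leq\lfloor\frac{p+3}{2}\rfloor n$ and $\lambda_p(G)\leq\frac{p+5}{2}D$.
\item If $G$ has no directed cycles, then $\lambda_p(G)\leq n$.
\end{enumerate}
For each $p$ the three coefficients of $n$ are best possible. The coefficients of $D$ in (1) and (2) cannot be lowered below $\frac23(p+2)$ and $\frac{p+3}{2}$, respectively.
\end{theorem}

We do not determine the best coefficients of $D$ when $p\geq2$. The examples do show that the monotonicity theorem of \cite{BK} has no analogue for digraphs: among oriented digraphs, $\lambda_p/\lambda_0$ can be arbitrarily close to $\lfloor\frac{p+3}{2}\rfloor$.

The proofs never choose a basis. We use the description of path chains by one family of equations for each position in a path, due in this form to Burfitt and Cutler \cite{BC}. It allows the boundary to be replaced by an explicit operator on all allowed paths, whose adjoint inserts a single vertex. Interactions between distant positions then cancel, which leaves a sum of local terms. Decompositions of this kind for cell complexes go back to Forman \cite{Forman}, and estimating them by row sums is standard in the simplicial case. The constant $9/8$ comes from a separate sum of squares argument on sets of three vertices.

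\section{Background}

This section fixes notation. All vector spaces are real, and all digraphs are finite with at least one arrow.

\subsection{Digraphs}

A \emph{digraph} $G$ consists of a set $V$ of vertices and a set of ordered pairs of distinct vertices, called \emph{arrows} and written $x\to y$. Put $a_{xy}=1$ if $x\to y$ and $a_{xy}=0$ otherwise. A \emph{double arrow} is a pair of arrows $x\to y\to x$. Two vertices are \emph{adjacent} if some arrow joins them, and components are taken with respect to adjacency. The numbers of arrows entering and leaving $x$ are $\din x$ and $\dout x$, and $\deg x$ is their sum. The \emph{complete digraph} $K_n$ has $n$ vertices and all possible arrows.

For vertices $x,z$ let
\[
M(x,z)=\{v\in V\mid x\to v\to z\}.
\]
A \emph{multisquare} is a pair $x\neq z$ with $x\not\to z$ and $|M(x,z)|\geq3$. We also use two formal symbols $\bot$ and $\top$, with
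\[
M(\bot,z)=\{v\mid v\to z\},\qquad M(x,\top)=\{v\mid x\to v\}.
\]

\subsection{Path chains}

The following construction is from \cite{GLMY}. A sequence $\gamma=(x_0,\dots,x_p)$ of vertices is \emph{regular} if consecutive terms are distinct. It is an \emph{allowed $p$-path} if $x_{i-1}\to x_i$ for $1\leq i\leq p$. We always set $x_{-1}=\bot$ and $x_{p+1}=\top$. The sequence obtained from $\gamma$ by deleting $x_i$ is denoted $\gamma^i$.

Let $\mathcal R_p$ be the Euclidean space with an orthonormal basis $e_\gamma$ indexed by the regular sequences of $p+1$ vertices. Put $e_\gamma=0$ when $\gamma$ is not regular, and put $\mathcal R_{-1}=0$. The formula
\[
\partial e_\gamma=\sum_{i=0}^p(-1)^ie_{\gamma^i}
\]
makes $\mathcal R_*$ a chain complex. Let $\A_p\subseteq\mathcal R_p$ be the span of the allowed $p$-paths. We regard $f\in\A_p$ as a function on $V^{p+1}$ which vanishes off the allowed paths.

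\begin{definition}
The space of \emph{path chains} of dimension $p$ is
\[
\Omega_p=\Omega_p(G)=\{f\in\A_p\mid\partial f\in\A_{p-1}\}.
\]
\end{definition}

These spaces form a subcomplex of $\mathcal R_*$. Note that $\Omega_0=\A_0$ and $\Omega_1=\A_1$.

\subsection{Hodge Laplacians}

Write $\partial_p\colon\Omega_p\to\Omega_{p-1}$ for the restricted boundary and $\partial_p^*$ for its adjoint. The \emph{Hodge Laplacian} \cite{G,GLYZ} is
\[
\Delta_p=\partial_p^*\partial_p+\partial_{p+1}\partial_{p+1}^*\colon\Omega_p\to\Omega_p .
\]
Its largest eigenvalue is $\lambda_p(G)$, which we take to be $0$ if $\Omega_p=0$. The two summands of $\Delta_p$ are non-negative and their product is zero, so
\begin{equation}\label{eq:norms}
\lambda_p(G)=\max\big(\|\partial_p\|^2,\|\partial_{p+1}\|^2\big).
\end{equation}
In particular $\lambda_1(G)\geq\lambda_0(G)$. If $H$ is a subdigraph of $G$, then $\Omega_*(H)$ is a subcomplex of $\Omega_*(G)$ with the same inner product, and \eqref{eq:norms} gives
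\begin{equation}\label{eq:monotone}
\lambda_p(H)\leq\lambda_p(G).
\end{equation}

\section{Deletion and insertion operators}

In this section $G$ is any digraph and $p\geq1$. We express $\Delta_p$ through operators which act at a single position of a path.

\subsection{Frames}

\begin{definition}
For $0\leq i\leq p$, an \emph{$i$-frame} is a sequence
\[
\phi=(x_0,\dots,x_{i-1},*,x_{i+1},\dots,x_p)
\]
obtained from an allowed $p$-path by blanking out position $i$. The frame is \emph{closed} if $i\in\{0,p\}$ or $x_{i-1}\to x_{i+1}$. It is \emph{degenerate} if $x_{i-1}=x_{i+1}$, and \emph{open} in all other cases.
\end{definition}

Let $\phi[v]$ be the result of filling the blank with $v$. This is an allowed path exactly when $v$ lies in $M_\phi=M(x_{i-1},x_{i+1})$. For $f\in\A_p$ put
\[
\Sigma_\phi(f)=\sum_{v\in M_\phi}f(\phi[v]).
\]
Define $d_i\colon\A_p\to\A_{p-1}$ by $d_ie_\gamma=e_{\gamma^i}$ if $\gamma^i$ is allowed and $d_ie_\gamma=0$ otherwise. Set $b=\sum_i(-1)^id_i$.

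The criterion in the next lemma is \cite[Lemma 3.1]{BC}; see also \cite[Lemma 4.1]{GLMY}. We include the short proof.

\begin{lemma}\label{lem:frames}
An element $f\in\A_p$ belongs to $\Omega_p$ if and only if $\Sigma_\phi(f)=0$ for every open frame $\phi$. In that case $\partial f=bf$.
\end{lemma}

\begin{proof}
Let $\hat\phi$ be the sequence obtained by removing the blank from $\phi$. Then $\partial f$ is the sum of $(-1)^i\Sigma_\phi(f)e_{\hat\phi}$ over all $i$ and all $i$-frames $\phi$. Degenerate frames contribute zero, and closed frames contribute $bf$. If $\phi$ is open, then $\hat\phi$ is regular and has exactly one step which is not an arrow. That step locates the blank, so different open frames give different basis vectors, none of which lies in $\A_{p-1}$.
\end{proof}

The adjoint of $d_i\colon\A_{p+1}\to\A_p$ is the insertion operator $s_i$, given on allowed $(p+1)$-paths by
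\[
(s_if)(\gamma)=f(\gamma^i).
\]
Thus $b^*=\sum_{i=0}^{p+1}(-1)^is_i$. Let $\Pi$ be the orthogonal projection of $\A_{p+1}$ onto $\Omega_{p+1}$. Lemma \ref{lem:frames} shows that $\partial_{p+1}^*f=\Pi b^*f$ for $f\in\Omega_p$. Therefore
\begin{equation}\label{eq:defect}
\langle\Delta_pf,f\rangle+\|(1-\Pi)b^*f\|^2=\|b^*f\|^2+\|bf\|^2 .
\end{equation}

\subsection{A Weitzenb\"ock formula}

For a frame $\phi$, put $c_\phi=0$ if $\phi$ is degenerate and $c_\phi=1$ otherwise.

\begin{proposition}\label{prop:W}
For every $f\in\Omega_p$,
\begin{align*}
\langle\Delta_pf,f\rangle+\|(1-\Pi)b^*f\|^2
={}&\sum_{\gamma}\sum_{i=0}^{p+1}|M(x_{i-1},x_i)|\,f(\gamma)^2\\
&+\sum_{\phi}\sum_{v,w\in M_\phi}(c_\phi-a_{vw}-a_{wv})\,f(\phi[v])f(\phi[w]),
\end{align*}
where $\gamma=(x_0,\dots,x_p)$ runs over the allowed $p$-paths and $\phi$ runs over the $i$-frames for all $0\leq i\leq p$.
\end{proposition}

\begin{proof}
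We expand the right-hand side of \eqref{eq:defect}. First let $0\leq i$ and $i+2\leq j\leq p+1$. Suppose that $\eta\in V^{p+2}$ is such that $\eta^i$ and $\eta^j$ are both allowed, and let $\eta^{ij}$ be obtained by deleting both positions. Since $i$ and $j$ are not consecutive, each step of $\eta$ and each step of $\eta^{ij}$ is a step of $\eta^i$ or of $\eta^j$. So $\eta$ and $\eta^{ij}$ are allowed. It follows that
\[
\langle s_if,s_jf\rangle=\sum_{\eta\in V^{p+2}}f(\eta^i)f(\eta^j)=\langle d_if,d_{j-1}f\rangle .
\]
The left-hand term occurs in $\|b^*f\|^2$ with coefficient $2(-1)^{i+j}$, and the right-hand term occurs in $\|bf\|^2$ with the opposite coefficient. This accounts for every cross term of $\|bf\|^2$. Hence
\begin{equation}\label{eq:local}
\|b^*f\|^2+\|bf\|^2=\sum_{i=0}^{p+1}\|s_if\|^2+\sum_{i=0}^p\Big(\|d_if\|^2-2\langle s_if,s_{i+1}f\rangle\Big).
\end{equation}

A vertex can be inserted between $x_{i-1}$ and $x_i$ in $|M(x_{i-1},x_i)|$ ways. So the first sum in \eqref{eq:local} is the first sum in the statement.

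Next, $\|d_if\|^2$ is the sum of $\Sigma_\phi(f)^2$ over the closed $i$-frames. By Lemma \ref{lem:frames} the open frames may be added without changing the sum, so $\|d_if\|^2=\sum_\phi c_\phi\Sigma_\phi(f)^2$.

Finally, if $\eta^{i+1}$ and $\eta^{i}$ are both allowed, then they have the form $\phi[v]$ and $\phi[w]$ for a single $i$-frame $\phi$. In that case $\eta$ is allowed exactly when $v\to w$. Therefore
\[
2\langle s_if,s_{i+1}f\rangle=\sum_\phi\sum_{v,w\in M_\phi}(a_{vw}+a_{wv})f(\phi[v])f(\phi[w]),
\]
where $\phi$ runs over the $i$-frames. Substituting into \eqref{eq:local} completes the proof.
\end{proof}

\section{The first Hodge Laplacian}

We now take $p=1$ and prove the optimal estimate. In this section $f$ is an element of $\Omega_1=\A_1$. Its values are written $f_{xy}$, with $f_{xy}=0$ unless $x\to y$. On an allowed path $(x,y,z)$ we have
\[
(b^*f)(x,y,z)=f_{xy}+f_{yz}-f_{xz}.
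\]

\subsection{Corners}

\begin{definition}
A \emph{corner} at a vertex $y$ is an unordered pair of distinct arrows incident with $y$. Its \emph{energy} is
\[
(f_{xy}+f_{yz})^2,\qquad (f_{yx}-f_{yz})^2\qquad\text{or}\qquad (f_{xy}-f_{zy})^2,
\]
according as the pair is $x\to y\to z$, $x\leftarrow y\to z$ or $x\to y\leftarrow z$. In the first case $x=z$ is permitted, so a double arrow forms a corner at each of its two ends.
\end{definition}

For a set $T$ of two or three vertices, let $Q_T$ be the total energy of the corners whose arrows have vertex set exactly $T$. Let $B_T$ be the sum of $(b^*f)(\gamma)^2$ over the allowed $2$-paths $\gamma$ with vertex set exactly $T$. Then $\|b^*f\|^2=\sum_TB_T$.

Consider the identity
\[
k\sum_{i=1}^k g_i^2=\Big(\sum_{i=1}^k g_i\Big)^2+\sum_{i<j}(g_i-g_j)^2 .
\]
Apply it at each vertex, taking as the $g_i$ the values of $f$ on outgoing arrows and of $-f$ on incoming arrows. Summing over the vertices gives
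\begin{equation}\label{eq:lagrange}
\|\partial f\|^2+\sum_TQ_T=\sum_{x\to y}(\deg x+\deg y)f_{xy}^2\leq\sigma(G)\|f\|^2 .
\end{equation}
It remains to compare $B_T$ with $Q_T$.

\begin{lemma}\label{lem:triples}
Let $T$ be a set of two or three vertices which spans $k$ arrows.
\begin{enumerate}[(1)]
\item If $k\leq4$, then $B_T\leq Q_T$.
\item If $k=5$, then $B_T\leq\frac{31}{28}Q_T$.
\item If $k=6$, then $B_T\leq\frac98Q_T$. When $T=\{x,y,z\}$ and $f_{uv}=-f_{vu}$ for all $u,v\in T$, equality holds if and only if $f_{xy}=f_{yz}=f_{zx}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each allowed path $(x,y,z)$ forms a corner at $y$, and different paths form different corners. If $x\not\to z$, then the contribution of the path to $B_T$ is exactly the energy of this corner. This settles the case $|T|=2$.

If $x\to z$, call the path \emph{transitive}. In that case
\[
2(f_{xy}+f_{yz}-f_{xz})=(f_{xy}+f_{yz})+(f_{xy}-f_{xz})+(f_{yz}-f_{xz}).
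\]
By the Cauchy--Schwarz inequality, for all $\alpha,\beta>0$,
\begin{equation}\label{eq:CS}
(b^*f)(x,y,z)^2\leq\frac14\Big(1+\frac1\alpha+\frac1\beta\Big)
\Big((f_{xy}+f_{yz})^2+\alpha(f_{xy}-f_{xz})^2+\beta(f_{yz}-f_{xz})^2\Big).
\end{equation}
The last two squares are the energies of the corner of outgoing arrows at $x$ and of the corner of incoming arrows at $z$. The only other transitive path which can use the first of these corners is $(x,z,y)$, and it does so exactly when $z\to y$. The only other one which can use the second is $(y,x,z)$, and it does so exactly when $y\to x$. We choose the weights $\alpha,\beta$ so that no corner receives total weight more than $1$.

(1) Give weight $\frac12$ to each use of a shared corner, and weight $1$ to each use of any other corner. As $k\leq4$, a transitive path has at most one shared corner. The constant in \eqref{eq:CS} is then at most $\frac14(1+1+2)=1$.

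(2) Let $T=\{x,y,z\}$, with $z\to x$ the missing arrow. The transitive paths are $(x,y,z)$, $(x,z,y)$ and $(y,x,z)$. The first shares one corner with each of the other two, and no further corner is shared. Take $\alpha=\beta=\frac7{12}$ for the first path. For each of the other two paths, use weight $\frac5{12}$ on the shared corner and weight $1$ on the other. The constants in \eqref{eq:CS} are $\frac{31}{28}$ and $\frac{11}{10}$, and the former is the larger.

(3) Both $B_T$ and $Q_T$ are unchanged when $f_{uv}$ is replaced by $f_{vu}$ for all $u,v\in T$. So the symmetric and the antisymmetric functions are orthogonal for both quadratic forms, and can be treated separately. Put $r=f_{xy}$, $s=f_{yz}$ and $t=f_{zx}$. If $f$ is symmetric on $T$, then
\[
Q_T=8(r^2+s^2+t^2),\qquad B_T=Q_T-2(r+s+t)^2 .
\]
If $f$ is antisymmetric on $T$, then
\[
B_T=6(r+s+t)^2,\qquad Q_T=4\big((r+s)^2+(s+t)^2+(t+r)^2\big)\geq\tfrac{16}{3}(r+s+t)^2 .
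\]
The last inequality is an equality exactly when $r=s=t$.
\end{proof}

\subsection{The optimal estimate}

\begin{theorem}\label{thm:first}
Every digraph satisfies $\lambda_1(G)\leq\frac98\sigma(G)$. If no three vertices span more than four arrows, then $\lambda_1(G)\leq\sigma(G)$.
\end{theorem}

\begin{proof}
Take $\kappa=\frac98$ in the first case and $\kappa=1$ in the second. Using \eqref{eq:defect}, Lemma \ref{lem:triples} and \eqref{eq:lagrange} in turn, we obtain
\begin{equation}\label{eq:chain}
\langle\Delta_1f,f\rangle\leq\|\partial f\|^2+\sum_TB_T\leq\kappa\Big(\|\partial f\|^2+\sum_TQ_T\Big)\leq\kappa\,\sigma(G)\|f\|^2 .
\end{equation}
This holds for every $f\in\Omega_1$, and the theorem follows.
\end{proof}

\begin{theorem}\label{thm:equality}
We have $\lambda_1(G)=\frac98\sigma(G)$ if and only if $G$ has a component isomorphic to $K_{m,m,m}$ with $8m=\sigma(G)$.
\end{theorem}

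\begin{proof}
Sufficiency follows from Theorem \ref{thm:first}, inequality \eqref{eq:monotone} and Example \ref{ex:tripartite} below.

For necessity, let $f\neq0$ give equality throughout \eqref{eq:chain} with $\kappa=\frac98$. Call $T$ \emph{complete} if it spans six arrows. Since $\frac{31}{28}<\frac98$, equality forces the following:
\begin{itemize}
\item $\partial f=0$;
\item $Q_T=0$ whenever $T$ is not complete;
\item $B_T=\frac98Q_T$ whenever $T$ is complete;
\item $\deg x+\deg y=\sigma(G)$ whenever $f_{xy}\neq0$.
\end{itemize}
Taking $|T|=2$ shows that $f_{xy}=-f_{yx}$ on double arrows. So for adjacent vertices $y,v$ we may define $g(y,v)=f_{yv}$ if $y\to v$, and $g(y,v)=-f_{vy}$ if $v\to y$. Then $g(v,y)=-g(y,v)$. For distinct neighbours $v,w$ of $y$, the second and third conditions, together with Lemma \ref{lem:triples}(3), give
\begin{equation}\label{eq:signs}
g(y,v)=\begin{cases}-g(y,w)&\text{if }\{v,y,w\}\text{ is complete},\\ \phantom{-}g(y,w)&\text{otherwise.}\end{cases}
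\end{equation}
Hence $|g|$ is constant on each component. After rescaling, $|g|=1$ on some component $C$.

Let $y$ be a vertex of $C$. As $\partial f=0$, the function $g(y,\cdot)$ takes both signs. By \eqref{eq:signs}, every neighbour of $y$ then lies in a complete triple with $y$. Thus every arrow of $C$ belongs to a double arrow.

It now follows from \eqref{eq:signs} that two neighbours of $y$ are adjacent exactly when they carry opposite signs. Since $\partial f=0$, each sign occurs the same number $m_y$ of times. So the neighbours of $y$ span a complete bipartite graph with both parts of size $m_y$. Adjacent vertices $y,v$ have $m_y$ common neighbours, and by symmetry also $m_v$. Therefore $m_y=m$ is constant on $C$.

Choose mutually adjacent vertices $x,y,z$ in $C$. Let $X$, $Y$, $Z$ be the sets of common neighbours of $\{y,z\}$, $\{z,x\}$, $\{x,y\}$, respectively. Then $Y$ and $Z$ are the two parts of the neighbourhood of $x$, and likewise for the other two pairs. So $X$, $Y$, $Z$ are disjoint sets of size $m$, any two of which are completely joined. Every vertex of $C$ has only $2m$ neighbours, so $C$ is $K_{m,m,m}$. Its vertices have degree $4m$, and the fourth condition gives $\sigma(G)=8m$.
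\end{proof}

\section{Estimates in all dimensions}

In this section $p\geq1$ is arbitrary, $n$ is the number of vertices of $G$, and $D=D(G)$.

\subsection{Arbitrary digraphs}

\begin{definition}
The \emph{weight} of an allowed path $\gamma=(x_0,\dots,x_p)$ is
\[
w(\gamma)=\sum_{i=0}^{p+1}|M(x_{i-1},x_i)|+\sum_{i=0}^{p}\big|\{v\in M(x_{i-1},x_{i+1})\mid a_{vx_i}=a_{x_iv}\}\big| .
\]
The $i$th set in the second sum always contains $v=x_i$.
\end{definition}

\begin{theorem}\label{thm:weight}
If $\Omega_p\neq0$, then $\lambda_p(G)\leq\max_\gamma w(\gamma)$, where $\gamma$ runs over the allowed $p$-paths.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:W} and discard the term $\|(1-\Pi)b^*f\|^2$. Replacing every $c_\phi$ by $1$ adds the squares $\Sigma_\phi(f)^2$ for the degenerate frames, so it can only increase the right-hand side. The coefficient $1-a_{vw}-a_{wv}$ equals $\pm1$ when $a_{vw}=a_{wv}$, and is zero otherwise. Bounding each product $|f(\phi[v])f(\phi[w])|$ by $\frac12\big(f(\phi[v])^2+f(\phi[w])^2\big)$ gives
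\[
\langle\Delta_pf,f\rangle\leq\sum_\gamma w(\gamma)f(\gamma)^2 . \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:general}
Every digraph satisfies $\lambda_p(G)\leq(p+2)D$ and $\lambda_p(G)\leq(p+2)n$.
\end{corollary}

\begin{proof}
For vertices $x,z$ we have
\[
|M(x,z)|\leq\tfrac12(\dout x+\din z),\qquad |M(\bot,z)|=\din z,\qquad |M(x,\top)|=\dout x .
\]
Insert these into both sums defining $w(\gamma)$, ignoring the condition $a_{vx_i}=a_{x_iv}$. Each $\din x_i$ then has total coefficient $1$, except for $\din x_1$, which has coefficient $\frac32$. The same holds for $\dout x_i$, with the exception at $i=p-1$. So
\[
w(\gamma)\leq\sum_{i=0}^p\deg x_i+\tfrac12\big(\din x_1+\dout x_{p-1}\big)\leq(p+2)D .
\]

By \eqref{eq:monotone}, it suffices to prove the second bound for $G=K_n$. There $\Omega_*=\A_*$, so $\Pi$ is the identity. In Proposition \ref{prop:W} the first sum equals $\big(2(n-1)+p(n-2)\big)\|f\|^2$. A frame $\phi$ contributes
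\[
2\sum_{v}f(\phi[v])^2-(2-c_\phi)\Sigma_\phi(f)^2
\]
to the second sum. Each allowed path arises from $p+1$ frames, and therefore
\begin{equation}\label{eq:complete}
\langle\Delta_pf,f\rangle=(p+2)n\|f\|^2-\sum_\phi(2-c_\phi)\Sigma_\phi(f)^2\qquad\text{on }K_n .
\end{equation}
The subtracted sum is non-negative, which proves the bound.
\end{proof}

\subsection{Oriented digraphs}

Let $\nu(\gamma)$ be the number of vertices adjacent to at least one vertex of $\gamma$, and let $\nu_p\leq n$ be its maximum over the allowed $p$-paths. For an arrow $x\to y$ of an oriented digraph, let $t(x,y)$ be the number of vertices adjacent to both $x$ and $y$ which do not form a directed $3$-cycle with them.

\begin{corollary}\label{cor:oriented}
Let $G$ be oriented, with $\Omega_p\neq0$. Then
\[
\lambda_p(G)\leq\Big\lfloor\frac{p+3}{2}\Big\rfloor\nu_p,\qquad
\lambda_p(G)\leq\frac{p+5}{2}D,\qquad
\lambda_1(G)\leq\max_{x\to y}\big(\deg x+\deg y-t(x,y)\big).
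\]
If $G$ has no directed cycles, then $\lambda_p(G)\leq\nu_p$.
\end{corollary}

\begin{proof}
Fix an allowed path $\gamma=(x_0,\dots,x_p)$. To each vertex $v$ attach a word $\epsilon_{-1}\epsilon_0\cdots\epsilon_{p+1}$, where $\epsilon_{-1}=+$, $\epsilon_{p+1}=-$, and for $0\leq i\leq p$
\[
\epsilon_i=\begin{cases}+&\text{if }x_i\to v,\\ -&\text{if }v\to x_i,\\ 0&\text{otherwise.}\end{cases}
\]
A \emph{descent} is an occurrence of ${+}{-}$ or ${+}0{-}$ in consecutive positions. By definition, $w(\gamma)$ is the total number of descents in all of these words. Distinct descents of one word do not overlap. We bound their number in four ways and apply Theorem \ref{thm:weight} each time.

A word has $p+3$ letters, so it contains at most $\lfloor\frac{p+3}{2}\rfloor$ descents. As $p\geq1$, it contains none when $v$ is adjacent to no vertex of $\gamma$. This proves the first bound.

Each descent uses two non-zero letters. Over all words, the positions $0,\dots,p$ hold $\sum_i\deg x_i\leq(p+1)D$ non-zero letters. The letter $\epsilon_{-1}$ belongs to a descent only if $v\to x_0$ or $v\to x_1$, and this happens for at most $2D$ vertices. The same count applies to $\epsilon_{p+1}$. Hence $2w(\gamma)\leq(p+5)D$.

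When $p=1$, the number of descents in ${+}\epsilon_0\epsilon_1{-}$ equals the number of non-zero letters among $\epsilon_0,\epsilon_1$, except that it is one smaller when $\epsilon_0\epsilon_1$ is ${+}{+}$, ${+}{-}$ or ${-}{-}$. The exceptional vertices are those counted by $t(x_0,x_1)$. This proves the third bound.

Finally, two descents in one word give indices $0\leq i<j\leq p$ with $v\to x_i$ and $x_j\to v$, and hence a directed cycle. So in the absence of directed cycles, $w(\gamma)\leq\nu(\gamma)$.
\end{proof}

For $p=1$, the last assertion says that the bound of Rojo, Soto and Rojo \cite{RSR} for the graph Laplacian also holds for $\Delta_1$ of any acyclic orientation.

\section{Extremal examples}

The examples below establish the claims of optimality made in the introduction.

\subsection{Dimension one}

\begin{example}\label{ex:tripartite}
Index the classes of $K_{m,m,m}$ by $\mathbb Z/3$. Let $f$ equal $1$ on the arrows from class $i$ to class $i+1$, and $-1$ on their reverses. Then $\|f\|^2=6m^2$.

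The function $b^*f$ vanishes on every $2$-path whose ends lie in the same class. It equals $\pm3$ on each of the $6m^3$ paths which meet all three classes. These paths are transitive, so they belong to $\Omega_2$. Hence $\partial_2^*f=b^*f$, and $\lambda_1\geq 54m^3/6m^2=9m$. Since $D=4m$ and $\sigma=8m$, Theorem \ref{thm:first} gives
\[
\lambda_1(K_{m,m,m})=9m=\tfrac98\sigma=\tfrac94D .
\]
\end{example}

\begin{example}\label{ex:bipartite}
Let $G$ be bipartite, with every vertex of degree $D$. The function equal to $1$ on one class and $-1$ on the other is an eigenvector of $\Delta_0$ with eigenvalue $2D$. No three vertices span more than four arrows, so $2D\leq\lambda_0\leq\lambda_1\leq2D$. For instance, $\lambda_1=2k$ for every orientation of the $k$-cube. For the standard orientation this was computed in \cite{GLYZ}.
\end{example}

\subsection{Higher dimensions}

For functions $\alpha_0,\dots,\alpha_q$ on $V$, put
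\[
[\alpha_0,\dots,\alpha_q]=\sum_{x_0,\dots,x_q}\alpha_0(x_0)\cdots\alpha_q(x_q)\,e_{(x_0,\dots,x_q)} .
\]
Chains of this form are familiar from the theory of joins \cite{GLMY,GMY}. If consecutive functions have disjoint supports, then
\[
\partial[\alpha_0,\dots,\alpha_q]=\sum_i(-1)^i\Big(\sum_v\alpha_i(v)\Big)[\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_q].
\]
In particular, a factor with sum zero contributes nothing to the boundary. Write $1_S$ for the indicator function of a set $S$.

We also use the following consequence of Bessel's inequality, applied to $\partial_{p+1}^*f$. If $f\in\Omega_p$ is non-zero, and $u_1,\dots,u_k\in\Omega_{p+1}$ are non-zero and pairwise orthogonal with $\partial u_j=\mu_jf$, then
\begin{equation}\label{eq:bessel}
\lambda_p(G)\geq\sum_{j}\mu_j^2\,\frac{\|f\|^2}{\|u_j\|^2}.
\end{equation}

\begin{example}\label{ex:complete}
In $K_n$ with $n\geq4$, choose four distinct vertices $v_1,\dots,v_4$. Put $\tau=1_{\{v_1\}}-1_{\{v_2\}}$ and $\tau'=1_{\{v_3\}}-1_{\{v_4\}}$. The $p$-chain $f=[\tau,\tau',\tau,\tau',\dots]$ has $\Sigma_\phi(f)=0$ for every frame $\phi$. By \eqref{eq:complete},
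\[
\lambda_p(K_n)=(p+2)n .
\]
For $n=4$ we have $D=6$, and this value is $\frac23(p+2)D$.

The transitive tournament on $n\geq p+1$ vertices has no directed cycles. Its path complex is the chain complex of a simplex, and $\lambda_p=n$; see \cite{GLYZ}.
\end{example}

\begin{example}\label{ex:oriented}
Let $m\geq2p$. Take disjoint sets $U_0,\dots,U_p$ of size $2$ and a further set $W$ of size $m$. Draw all arrows from $U_i$ to $U_{i+1}$. Draw all arrows from $W$ to $U_i$ when $i$ is even, and from $U_i$ to $W$ when $i$ is odd. The resulting digraph is oriented, with $n=m+2p+2$ and $D\leq m+4$.

Let $\tau_i$ take the values $1$ and $-1$ on the two points of $U_i$ and vanish elsewhere. Set $f=[\tau_0,\dots,\tau_p]$. For each even $j$ with $0\leq j\leq p+1$, the chain
\[
u_j=[\tau_0,\dots,\tau_{j-1},1_W,\tau_j,\dots,\tau_p]
\]
is allowed, and satisfies $\partial u_j=mf$ and $\|u_j\|^2=m\|f\|^2$. These chains have disjoint supports, so \eqref{eq:bessel} gives
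\[
\lambda_p\geq\Big\lfloor\frac{p+3}{2}\Big\rfloor m .
\]
As $m\to\infty$, the ratio $\lambda_p/n$ tends to $\lfloor\frac{p+3}{2}\rfloor$, and the lower limit of $\lambda_p/D$ is at least this number. The operator $\Delta_0$ is the Laplacian of a simple graph with a vertex of degree at least $m$, so $m\leq\lambda_0\leq n$. Hence $\lambda_p/\lambda_0$ also tends to $\lfloor\frac{p+3}{2}\rfloor$.
\end{example}

For odd $p$ this example already gives the coefficient $\frac{p+3}{2}$ of $D$. For even $p$ we modify its left-hand end.

\begin{example}\label{ex:even}
Let $p\geq2$ be even and let $m=2h\geq2p$. Take disjoint sets $X,Y,Z$ of size $h$, sets $U_1,\dots,U_p$ of size $2$, and a set $W$ of size $m$. Draw all arrows
\[
X\to Y\cup Z,\qquad Y\to Z,\qquad Y\cup Z\to U_1,\qquad U_i\to U_{i+1}.
\]
For $i\geq2$, also draw all arrows from $U_i$ to $W$ when $i$ is even, and from $W$ to $U_i$ when $i$ is odd. The digraph is oriented and $D\leq m+4$.

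Define $\tau_1,\dots,\tau_p$ as before, and put $\tau_0=1_Z-1_Y$ and $f=[\tau_0,\dots,\tau_p]$. The following allowed chains have disjoint supports.
\begin{itemize}
\item The chain $[1_X,\tau_0,\dots,\tau_p]$ has boundary $hf$ and squared norm $h\|f\|^2$.
\item The chain $[1_Y,1_Z,\tau_1,\dots,\tau_p]$ has boundary $hf$ and squared norm $\frac h2\|f\|^2$.
\item For $j=3,5,\dots,p+1$, the chain obtained from $f$ by inserting $1_W$ in position $j$ has boundary $-mf$ and squared norm $m\|f\|^2$.
\end{itemize}
By \eqref{eq:bessel},
\[
\lambda_p\geq h+2h+\frac p2\,m=\frac{p+3}{2}\,m .
\]
Letting $m\to\infty$ completes the proof of Theorem \ref{thm:B}.
\end{example}

\end{document}
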